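\documentclass{amsart}
\usepackage{amssymb, latexsym}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\tri}{{\bigtriangleup}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\capa}{cap}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Analytic attractor sets with critical points]{Uniform perfectness of analytic attractor sets with critical points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for the attractor set of an arbitrary analytic iterated function system (IFS) in the plane to be uniformly perfect. For finitely many generators, uniform perfectness can fail only through critical recurrence, and for real-analytic Cantor sets it fails exactly when a critical value is recurrent. Uniform perfectness holds on an open dense set of finitely generated systems, and almost everywhere in nondegenerate analytic families. Every infinite, finitely generated analytic attractor set has positive dimension and is regular for the Dirichlet problem.
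\end{abstract}

\maketitle

\section{Introduction and results}

Let $U\subset\C$ be a domain, let $K\subset U$ be compact, and let $g_i:U\to K$, $i\in I$, be non-constant analytic maps. The semigroup $G=\langle g_i:i\in I\rangle$ is called an analytic IFS on $(U,K)$, and it is called conformal if each $g_i$ is one-to-one. Its attractor set $A$ is the closure of the set $A'$ of fixed points of elements of $G$. Write $\tri(x,R)$ for the open disk with center $x$ and radius $R$, and put
$$D(x,R)=\diam\big(A\cap\tri(x,R)\big).$$
We say that $A$ is \emph{thick at} $x\in A$ if $D(x,R)\ge\kappa R$ for some $\kappa>0$ and all $0<R\le1$. It is \emph{uniformly perfect} if one $\kappa$ serves for all $x\in A$. For sets with more than one point this is equivalent to the definition by separating annuli in~\cite{BP}.

Stankewitz~\cite[Theorem 1.1 and Lemma 2.4]{St} proved that an infinite attractor set is uniformly perfect provided that
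\begin{equation}\label{eta}
\inf\{|g_i'(a)|:i\in I,\ a\in A\}>0,
\end{equation}
and showed by examples that \eqref{eta} cannot simply be omitted. Later work treats nonsingular affine maps~\cite{XYS}, smooth bi-Lipschitz maps~\cite{RSY}, and non-autonomous M\"obius systems with derivatives bounded below, possibly followed by finitely many analytic stages~\cite{CFSS}. In all these theorems the maps that are iterated indefinitely have derivatives bounded away from zero. Here we make no such assumption.

For $a\in A$ let $\rho_i(a)$ be the largest $r\in[0,1]$ such that $g_i$ is defined and one-to-one on $\tri(a,r)$.

\begin{theorem}\label{crit}
Let $G$ be an analytic IFS with infinite attractor set $A$, and let $I_0$ be any finite subset of $I$. Then $A$ is uniformly perfect if and only if there is $\kappa>0$ such that
\begin{equation}\label{test}
D(g_i(a),R)\ge\kappa R\quad\text{whenever}\quad |g_i'(a)|\,\rho_i(a)^2<R\le1,
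\end{equation}
for all pairs $(i,a)\in I\times A$ with $i\notin I_0$ or $g_i'(a)=0$.
\end{theorem}

Under the hypotheses of~\cite[Theorem 1.1]{St} the numbers $|g_i'(a)|\rho_i(a)^2$ are bounded below, so \eqref{test} holds merely because $A$ is perfect. Thus that theorem is a special case.

We call $(i,c)\in I\times A$ a \emph{critical pair}, and $g_i(c)$ a \emph{critical value}, if $g_i'(c)=0$. Critical points outside $A$ are ignored.

\begin{corollary}\label{fin}
If $I$ is finite and $A$ is infinite, then $A$ is uniformly perfect if and only if it is thick at each of the finitely many critical values.
\end{corollary}

\begin{corollary}\label{conf}
Let $G$ be conformal, let $A$ have more than one point, and let $p_i$ be the fixed point of $g_i$. Then $A$ is uniformly perfect if and only if there is $\kappa>0$ such that $D(p_i,R)\ge\kappa R$ whenever $i\in I$ and $\diam g_i(A)<R\le1$.
\end{corollary}

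For finite $I$, thickness at the critical values is governed by recurrence. A \emph{backward orbit} of $x_0\in A$ is a sequence $(i_n,x_n)_{n\ge1}$ in $I\times A$ with $g_{i_n}(x_n)=x_{n-1}$. A nonempty set $\B$ of critical pairs is a \emph{trap} if, for each $(i,c)\in\B$, every backward orbit of $g_i(c)$ accumulates at a member of $\B$. (The set $I$ is discrete.)

We call $G=\langle g_1,\dots,g_N\rangle$, $N\ge2$, \emph{unfolded} if $(i,a)\mapsto g_i(a)$ is one-to-one on $I\times A$ and there is $b>0$ such that
\begin{equation}\label{unf}
|g_i(x)-g_i(y)|\ge b\,|g_i'(x)|\,|x-y|\qquad(x,y\in A,\ i\in I).
\end{equation}
Then $A$ is a Cantor set and $T(g_i(a))=a$ defines a continuous map $T:A\to A$. A point $v$ is \emph{recurrent} if $T^{n_k}v\to v$ for some sequence $n_k\to\infty$.

\begin{theorem}\label{rec}
Let $G$ be a finitely generated analytic IFS with infinite attractor set $A$.

(a) If there is no trap, then $A$ is uniformly perfect.

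(b) Suppose $G$ is unfolded, and $A$ lies in $\R$ or has zero length. Then $A$ is uniformly perfect if and only if no critical value is recurrent.
\end{theorem}

\begin{remark}\label{cookie}
Part (b) applies whenever $N\ge 2$ and the generators map a compact interval $J\subset U\cap\R$ injectively onto disjoint subintervals of $J$. Indeed $|g_i'|$ is comparable on $J$ to the modulus of a polynomial. Its maximum on any subinterval is therefore at most a constant times its mean there, which gives \eqref{unf}.
\end{remark}

Part (a) needs no separation. Its converse is false in general (Example~\ref{touch}), and we do not obtain a purely dynamical characterization of all systems. Part (b) is reminiscent of the characterization of John domains by non-recurrence of critical points in~\cite{CJY}.

Next we show that \eqref{eta} can be dropped for typical systems. For bounded $U$, let $\mathcal S_N(U)$ be the set of $N$-tuples of non-constant analytic maps of $U$ into compact subsets of $U$. It is an open subset of $H^\infty(U)^N$. An \emph{analytic family} over a domain $\Omega$ in a complex Banach space consists of holomorphic maps $g_1,\dots,g_N:\Omega\times U\to U$ such that the maps $g_{i,w}=g_i(w,\cdot)$ form an analytic IFS on $(U,K)$, where $K$ can be chosen locally independent of $w$. Its \emph{exceptional set} is the set of $w$ for which the attractor set $A_w$ is not uniformly perfect.

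\begin{theorem}\label{gen}
(a) Let $U$ be bounded and $N\ge2$. The systems with uniformly perfect attractor set contain an open dense subset of $\mathcal S_N(U)$. Moreover, for each system in $\mathcal S_N(U)$ there is $k$ such that almost every small perturbation of its generators by polynomials of degree at most $k$ has a uniformly perfect attractor set.

(b) Suppose one member of an analytic family over $\Omega\subset\C^m$ has an infinite attractor set and satisfies \eqref{eta}. Then the exceptional set is nowhere dense and has measure zero. The same is true of its intersection with $\R^m$, relative to $\R^m$.
\end{theorem}

Condition \eqref{eta} itself is not dense (Example~\ref{open}). For one real parameter, the exceptional set can have Hausdorff dimension arbitrarily close to $1$ (Example~\ref{cubic}). That example also shows that superattracting fixed points are not the only obstruction to uniform perfectness.

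Uniformly perfect sets have positive Hausdorff dimension~\cite{JV} and are regular for the Dirichlet problem~\cite{P}. Both properties persist when uniform perfectness fails. Below, $\capa$ denotes logarithmic capacity.

\begin{theorem}\label{always}
Every infinite analytic attractor set $A$ has a uniformly perfect subset, and so has positive Hausdorff dimension. If $I$ is finite, there is $\alpha\ge1$ such that
$$\capa\big(A\cap\overline{\tri}(x,R)\big)\ge R^\alpha\qquad(x\in A,\ 0<R\le1/2),$$
and $A$ is regular for the Dirichlet problem.
\end{theorem}

By~\cite[Example 4.4]{St}, $R^\alpha$ cannot be replaced by a constant multiple of $R$.

Section~2 collects the lemmas, Section~3 proves the results above, and Section~4 gives the examples.

\section{Definitions and basic facts}

We write $X\asymp Y$ if $X/Y$ lies between two positive constants. Let $\lambda$ be the density of the hyperbolic metric of $U$. By~\cite[Lemma 2.1]{St}, applied to a compact neighborhood of $K$, there are $0<s<1$ and $C_0\ge1$, depending only on $U$ and $K$, such that on $K$
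\begin{equation}\label{contr}
|g_i'|\,(\lambda\circ g_i)\le s\lambda,\qquad |(g_{i_1}\circ\dots\circ g_{i_n})'|\le C_0s^n .
\end{equation}
We have $g(A)\subset A$ for $g\in G$, and $A$ is perfect if it is infinite~\cite[Lemma 2.2 and Remark 2.2]{St}. Every point of $A'$ has a periodic backward orbit. For finite $I$ we have $A=\pi(\Sigma)$, where $\Sigma=I^{\mathbb N}$ and $\pi(\omega)=\lim_n g_{\omega_1}\circ\dots\circ g_{\omega_n}(z)$, so every point of $A$ has a backward orbit.

Koebe's theorems will be used in the following form. If $h$ is univalent on $\tri(x,R)$, then its image contains $\tri(h(x),R|h'(x)|/4)$, and
$$\frac{|h'(x)||z-x|}{4}\le|h(z)-h(x)|\le\frac{|h'(x)||z-x|}{(1-|z-x|/R)^2}.$$

\begin{lemma}\label{basic}
Let $A$ be infinite.

(a) For each $R>0$ we have $\inf_{x\in A}D(x,R)>0$.

(b) For each $\gamma>0$ there is $\kappa>0$ such that $D(g_i(a),\gamma|g_i'(a)|)\ge\kappa|g_i'(a)|$ whenever $\rho_i(a)\ge\gamma$.

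(c) If $A$ is thick at $x$ and $g\in G$, then $A$ is thick at $g(x)$.
\end{lemma}

\begin{proof}
For (a), cover the perfect set $A$ by finitely many disks of radius $R/2$ centered in $A$. Each $\tri(x,R)$ contains one of them. For (b), part (a) gives $y\in A$ with $\kappa'\le|y-a|<\gamma/4$, where $\kappa'>0$ is independent of $a$. By Koebe's theorems $\kappa'|g_i'(a)|/4\le|g_i(y)-g_i(a)|<\gamma|g_i'(a)|$. For (c), note that for each small $r$ there is $y\in A$ with $|y-x|\asymp r$. Then $|g(y)-g(x)|\asymp r^d$, where $d$ is the local degree of $g$ at $x$.
\end{proof}

\begin{lemma}\label{branch}
Let $I_0\subset I$ be finite and $\epsilon>0$. There is $\beta>0$ such that the following holds for $(i,a)\in I_0\times A$ and every simply connected domain $V$ with $g_i(a)\in V\subset\tri(g_i(a),\beta)$. Either $g_i^{-1}$ has a branch on $V$ taking $g_i(a)$ to $a$, or there is a critical pair $(i,c)$ with $|c-a|<\epsilon$ and $g_i(c)\in V$.
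\end{lemma}

\begin{proof}
Each $c\in A$ has a neighborhood $W$ of diameter less than $\epsilon$ which $g_i$ maps properly onto a disk $\tri(g_i(c),2r)$, with no critical point except possibly $c$. For each $i\in I_0$, finitely many of the sets $W\cap g_i^{-1}(\tri(g_i(c),r))$ cover $A$. Let $\beta$ be the least $r$ that occurs. If $a$ lies in such a set, then $g_i|_W$ is a covering over $V$ unless $c$ is critical and $g_i(c)\in V$.
\end{proof}

The next lemma pulls a gap back along an orbit. Pulling back annuli is the method of~\cite{St}. Since our compositions need not be univalent on disks of a fixed size, we combine it with the shrinking neighborhoods of Przytycki~\cite{Pr}.

\begin{lemma}\label{pull}
Let $I_0\subset I$ be finite and $\epsilon>0$. There is $0<\sigma<1$ with the following property. Let $(i_n,x_n)$ be a backward orbit of $x_0\in A$, let $\tri(x_0,R)\subset U$, and suppose $q=D(x_0,R)/R\le1/64$. Then there are $n\ge0$ and $t>0$ such that $\tri(x_n,t/8)\subset U$, $D(x_n,t/8)\le8qt$, and one of the following holds for $(i,a)=(i_{n+1},x_{n+1})$:

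(i) $i\in I_0$ and $t\ge\sigma$;

(ii) $i\notin I_0$ and $t\ge\sigma|g_i'(a)|\rho_i(a)^{3/2}$;

(iii) $i\in I_0$ and $D(g_i(c),t/16)\le8qt$ for a critical pair $(i,c)$ with $|c-a|<\epsilon$.
\end{lemma}

\begin{proof}
Take $\beta$ from Lemma~\ref{branch}, and choose $\sigma$ with $\sigma^{2/3}\le\min\{\beta,1/4\}$ and $\sum_{j\ge0}(C_0^2s^{j-1}\sigma)^{1/6}\le1/2$. Put $F_n=g_{i_1}\circ\dots\circ g_{i_n}$. We construct radii $R_n\in[R/2,R]$ and branches $H_n:\tri(x_0,R_n)\to U$ of $F_n^{-1}$ with $H_n(x_0)=x_n$, starting from $R_0=R$ and the identity.

Given $H_n$, let $t_n=R|H_n'(x_0)|$. The image of $H_n$ contains $\tri(x_n,t_n/8)$. A point of $A$ in this image is sent by $F_n$ into $A\cap\tri(x_0,R)\subset\overline\tri(x_0,qR)$. Hence, by Koebe's theorems,
\begin{equation}\label{gap}
A\cap H_n(\tri(x_0,R_n))\subset\overline\tri(x_n,4qt_n).
\end{equation}
If (i) or (ii) holds with $t=t_n$, we stop. Otherwise put $\tau_n=t_n$ if $i\in I_0$, and $\tau_n=t_n/|g_i'(a)|$ if $i\notin I_0$. Then $\tau_n<\sigma$ and $t_n\le C_0\sigma$. Set
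$$R_{n+1}=(1-\tau_n^{1/6})R_n,\qquad V=H_n(\tri(x_0,R_{n+1})).$$
For $k<n$, the number $\tau_k$ is $t_k$ or $t_{k+1}$. So \eqref{contr} gives $\tau_k\le C_0^2s^{n-k-1}\sigma$ for all $k\le n$, and therefore $R_{n+1}\ge R/2$. By Koebe's theorems $V\subset\tri(x_n,t_n\tau_n^{-1/3})$.

If $i\notin I_0$, the radius of this disk is $|g_i'(a)|\tau_n^{2/3}\le|g_i'(a)|\rho_i(a)/4$. Thus $g_i^{-1}$ has a branch on $V$ taking $x_n$ to $a$. If $i\in I_0$, the radius is $\tau_n^{2/3}\le\beta$. By Lemma~\ref{branch} such a branch again exists, unless $V$ contains $g_i(c)$ for a critical pair $(i,c)$ with $|c-a|<\epsilon$. In that event $g_i(c)\in A$, so \eqref{gap} gives $|g_i(c)-x_n|\le t_n/16$, and we stop with (iii). If we have not stopped, composing the branch with $H_n$ defines $H_{n+1}$. The construction must end, since $t_n\ge R/(C_0s^n)$.
\end{proof}

The following uniqueness theorem goes back to Beurling; see~\cite{Si} for a sharp form. We include a short proof.

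\begin{lemma}\label{beur}
Let $\nu=\sum_{n\ge1}a_n\delta_{x_n}$, where $(x_n)$ is bounded and $a_n=O(s^n)$ with $0<s<1$. If $\int P\,d\nu=0$ for all polynomials $P$, then $\nu=0$.
\end{lemma}

\begin{proof}
The function $F(z)=\sum a_n/(z-x_n)$ is locally integrable, vanishes near $\infty$, and satisfies $\bar\partial F=\pi\nu$. Suppose $F\ne0$ on a set of positive area, and let $F_m$ be the partial sums. For almost every $z$ we have $|z-x_n|\ge1/n$ for all large $n$, so $\limsup|F-F_m|^{1/m}\le s$.

Put $Q_m=\prod_{n\le m}(z-x_n)$, $v_m=\frac1m\log|Q_m|$ and $u_m=\frac1m\log|Q_mF_m|$. These subharmonic functions are locally uniformly bounded above. The $v_m$ are bounded below at distant points, and $u_m-v_m\to0$ almost everywhere on $\{F\neq0\}$. By~\cite[Theorem 4.1.9]{Ho}, along a subsequence $v_m$ and $u_m$ converge in $L^1_{loc}$ and almost everywhere to subharmonic functions $v$ and $u$. Almost everywhere, $u-v=0$ on $\{F\ne0\}$ and $u-v\le\log s$ on $\{F=0\}$. So $\max\{u-v,\log s\}$ is a function in $W^{1,1}_{loc}(\C)$ taking exactly two values, each on a set of positive area. This is impossible.
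\end{proof}

\section{Proofs of the Theorems and Corollaries}

\begin{proof}[Proof of Theorem~\ref{crit}]
Necessity is clear, so assume \eqref{test}. Since $U\neq\C$, the disks in $U$ centered in $A$ have radii at most some $L$. By Lemma~\ref{basic}(a) we may decrease $\kappa$ so that \eqref{test} holds for $R$ up to $L$. Let $x_0\in A'$ and $R\le\dist(A,\partial U)$, and suppose $q=D(x_0,R)/R\le1/64$. Apply Lemma~\ref{pull} with $\epsilon=1$. We bound $q$ from below independently of $x_0$ and $R$.

In case (i) this follows from Lemma~\ref{basic}(a), because $\sigma/8\le t/8\le L$. In case (iii), \eqref{test} gives $8qt\ge\kappa t/16$. In case (ii), recall that $x_n=g_i(a)$. If $t/8>|g_i'(a)|\rho_i(a)^2$, then \eqref{test} gives $8qt\ge\kappa t/8$. Otherwise $\rho_i(a)\ge(\sigma/8)^2$ and
$$(\sigma/8)^4|g_i'(a)|\le t/8\le|g_i'(a)|,$$
and Lemma~\ref{basic}(b) with $\gamma=(\sigma/8)^4$ gives the bound.

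As $A'$ is dense in $A$, it follows that $A$ is uniformly perfect.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{fin} and~\ref{conf}]
For Corollary~\ref{fin} take $I_0=I$. In Corollary~\ref{conf} necessity is clear. For sufficiency, note that $A$ is infinite, since it contains the orbit under $g_i$ of a point other than $p_i$. The numbers $\rho_i(a)$ are bounded below by some $\gamma>0$. By Koebe distortion, $\diam g_i(A)\le C|g_i'(a)|$ with $C$ depending only on $U$ and $A$. For $R>2C|g_i'(a)|$ we have $\tri(g_i(a),R)\supset\tri(p_i,R/2)$, and the hypothesis gives \eqref{test}. For $\gamma^2|g_i'(a)|<R\le2C|g_i'(a)|$, Lemma~\ref{basic}(b) gives it. Now take $I_0=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rec}(a)]
Suppose $A$ is not uniformly perfect. By Corollary~\ref{fin}, the set $\B$ of critical pairs $(i,c)$ such that $A$ is not thick at $g_i(c)$ is nonempty. Let $x_0$ have a backward orbit which accumulates at no member of $\B$. There are $m$ and $\epsilon>0$ such that $|x_n-c|\ge\epsilon$ whenever $n>m$ and $(i_n,c)\in\B$. Apply Lemma~\ref{pull} with $I_0=I$ to the tail of this orbit, which is a backward orbit of $x_m$. Only case (i), or case (iii) with a pair outside $\B$, can occur. As in the proof of Theorem~\ref{crit}, $A$ is thick at $x_m$. By Lemma~\ref{basic}(c) it is thick at $x_0$. Hence $\B$ is a trap.
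\end{proof}

\begin{proof}[Proof of Theorem~\ref{rec}(b)]
Each $v\in A$ has just one backward orbit, with $x_n=T^nv$. It accumulates at $(i,c)$ exactly when $g_i(c)$ is a limit of a subsequence of $(T^nv)$. This relation between critical values is transitive, and there are finitely many of them. So a trap produces a recurrent critical value, and one implication follows from (a).

For the converse we use the following observation.

$(*)$ \emph{If $u$ is real-valued and real-analytic near a compact set $E\subset A$, then $u(E)$ is nowhere dense in $\R$.}

If $A$ has zero length, this holds because $u$ is Lipschitz on $E$. If $A\subset\R$, cover the totally disconnected set $E$ by finitely many closed intervals on each of which $u$ is constant or strictly monotone.

Suppose first that some critical value $v$ has period $k$ under $T$. There is $f\in G$ fixing $v$, with local degree $d\ge2$, such that $f(T^kz)=z$ for $z\in A$ near $v$. Let $\phi$ be a B\"ottcher coordinate at $v$, so that $|\phi(z)|=|\phi(T^kz)|^d$ for such $z$. By $(*)$, applied to $|\phi|^2$, there are arbitrarily small $0<r<r'$ such that $|\phi|$ omits $[r,r']$ on $A$ near $v$. By induction it omits every $[r^{d^j},(r')^{d^j}]$, so $A$ is not thick at $v$.

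From now on assume that no critical value is periodic. Let $v$ be a recurrent critical value with backward orbit $(i_n,x_n)$. We shall find compositions along this orbit which resemble arbitrarily high powers on an annulus of fixed size. They magnify one small gap in $A$ into arbitrarily large gaps around $v$.

\emph{Step 1: a model for each generator.} For $(i,a)\in I\times A$ put
$$f(\zeta)=\lambda(g_i(a))\big[g_i(a+\zeta/\lambda(a))-g_i(a)\big],$$
so that $f(0)=0$ and $|f'(0)|\le s$. Choose small disjoint open and closed neighborhoods in $I\times A$ of the critical pairs. Suppose $(i,a)$ lies in the neighborhood of $(i,c)$, and $g_i$ has local degree $d$ at $c$. Put $\alpha=|f^{(d)}(0)|/d!$, define $\delta\ge0$ by $\alpha\delta^{d-1}=|f'(0)|$, and set
$$\mu(r)=\max\{|f'(0)|r,\ \alpha r^d\}.$$
Here $\alpha\asymp1$ and $\delta\asymp|a-c|$. For all other pairs put $\delta=1$ and $\mu(r)=|f'(0)|r$; for these $|f'(0)|\asymp1$. Both $\delta$ and $\mu$ depend continuously on $(i,a)$. As a function of $\log r$, $\log\mu$ has slope at least $1$.

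Let $\chi(r)=r+\min\{r/\delta,\delta/r\}$, the minimum being $0$ if $\delta=0$. Near a critical pair, the $j$th Taylor coefficient of $f$ is $O(\delta^{d-j})$ for $j\le d$. Therefore, uniformly in $(i,a)$ and for small $|\zeta|$,
\begin{equation}\label{taylor}
|f(\zeta)|=\mu(|\zeta|)\big(1+O(\chi(|\zeta|))\big).
\end{equation}
We claim there is $C\ge1$ such that $\mu(r)\le sr$ for $r\le1/C$, and such that the following hold whenever $\chi(r)\le1/C$.

(F) If $|\zeta|=r$, then $|f(\zeta)|=\mu(r')$ with $|\log(r'/r)|\le C\chi(r)$.

(B) If $z\in A$ and $\lambda(g_i(a))|z-g_i(a)|=\mu(r)$, then $z=g_i(Tz)$, and $r'=\lambda(a)|Tz-a|$ satisfies $|\log(r'/r)|\le C\chi(r)$.

The bound on $\mu$ is clear, and (F) follows from \eqref{taylor}. In (B), the point $z$ is close to $g_i(a)$ if $C$ is large. Hence $z=g_i(Tz)$, the number $\zeta=\lambda(a)(Tz-a)$ is small, and $|f(\zeta)|=\mu(r)$. We have $|f(\zeta)|\asymp\mu(|\zeta|)$. This follows from \eqref{taylor} when $|\zeta|/\delta$ is small or large, and from \eqref{taylor} together with \eqref{unf} when $|\zeta|\asymp\delta$. Thus $|\zeta|\asymp r$, so $\chi(|\zeta|)=O(\chi(r))$, and \eqref{taylor} gives (B).

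\emph{Step 2: choosing the times.} Let $f_k,\delta_k,\mu_k,\chi_k$ belong to the pair $(i_k,x_k)$. Put
$$\mu_{k,n}=\mu_{k+1}\circ\dots\circ\mu_n,\qquad \psi_k(r)=\frac{r}{r+\delta_k},$$
with $\mu_{n,n}$ the identity. Let $p$ be the number of critical pairs and $\eta=1/(16C)$. Choose integers $m,\ell$ with $s^m\le e^{-7}$ and $\ell\eta>p+1$. No critical value is periodic, so there is $\delta_*>0$ such that among any $\ell m$ consecutive indices at most $p$ have $\delta_k<\delta_*$. Fix
$$0<\epsilon\le\min\{\delta_*/(\ell m),\ (1-s)/(2C)\}.$$
Then any $\ell m$ consecutive numbers $\psi_k(\epsilon)$ have sum at most $p+1$. For given $n$ write $R_k=\mu_{k,n}(\epsilon)$ and $r_k=\mu_{k,n}(e^{-7}\epsilon)$, and define
$$S_n=\sum_{k=1}^n\psi_k(R_k),\qquad \Lambda_n=\sum_{k=1}^n\big(\psi_k(R_k)-\psi_k(r_k)\big).$$

The sequence $S_n$ is unbounded. Indeed $\delta_1=0$, so the first term of each $S_n$ is $1$. Given $n$, recurrence provides $j\ge1$ with $x_j$ so close to $v$ that the last $n$ terms of $S_{j+n}$ have sum at least $S_n-1/2$. Then $S_{j+n}\ge S_n+1/2$.

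On the other hand $S_{n+1}\le S_n+1$, and $\mu_{n,n+m}(\epsilon)\le e^{-7}\epsilon$ gives
$$S_{n+m}\le S_n-\Lambda_n+\sum_{k=n+1}^{n+m}\psi_k(\epsilon).$$
Suppose there were $S_*$ such that $\Lambda_n>\eta$ whenever $S_n>S_*$. If $S_{n+jm}\le S_*$ for some $0\le j<\ell$, then $S_{n+\ell m}\le S_*+p+1$. If not, then $S_{n+\ell m}\le S_n-\ell\eta+p+1<S_n$. So $S_n$ would be bounded. We conclude that there is a sequence of times $n$ along which $S_n\to\infty$ and $\Lambda_n\le\eta$.

\emph{Step 3: comparison with a power.} Let $n$ be one of these times. Since $r_k\le R_k/2$,
$$\psi_k(R_k)-\psi_k(r_k)=\frac{\delta_k(R_k-r_k)}{(R_k+\delta_k)(r_k+\delta_k)}\ge\frac18\min\Big\{1,\frac{R_k}{\delta_k}\Big\}\min\Big\{1,\frac{\delta_k}{r_k}\Big\}.$$
As $\eta<1/8$, each $k\le n$ has either $\delta_k>R_k$ or $\delta_k<r_k$. Moreover, if $E_k$ is the maximum of $\chi_k$ on $[r_k,R_k]$, then
\begin{equation}\label{err}
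\sum_{k=1}^nE_k\le\sum_{k=1}^nR_k+8\Lambda_n\le\frac{\epsilon}{1-s}+8\eta\le\frac1C.
\end{equation}
Each $\mu_k$ is a monomial on $[r_k,R_k]$, of degree at least $2$ if $\delta_k<r_k$. By \eqref{err}, the indices with $\delta_k>R_k$ contribute at most $1$ to $S_n$. Hence
$$\mu_{0,n}(r)=\beta_nr^{M_n}\ \text{ for } e^{-7}\epsilon\le r\le\epsilon,\qquad\text{where } \beta_n>0,\ M_n\ge2^{S_n-1}.$$

Let $P_n=f_1\circ\dots\circ f_n$ and $\A=\{e^{-6}\epsilon<|\zeta|<e^{-1}\epsilon\}$. For $\zeta\in\A$ write $|f_{k+1}\circ\dots\circ f_n(\zeta)|=\mu_{k,n}(t_k)$, with $t_n=|\zeta|$. Recall that $\log\mu_{k,n}$ has slope at least $1$. So (F) gives $|\log(t_{k-1}/t_k)|\le CE_k$, by downward induction on $k$; here \eqref{err} keeps every $t_k$ in $[e^{-7}\epsilon,\epsilon]$. Therefore
$$u_n=\frac1{M_n}\log\frac{|P_n|}{\beta_n}$$
is harmonic on $\A$ and satisfies $\big|u_n(\zeta)-\log|\zeta|\big|\le1$.

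Conversely, let $z\in A$ satisfy
\begin{equation}\label{z}
\lambda(v)|z-v|=\beta_nt^{M_n},\qquad e^{-4}\epsilon\le t\le e^{-3}\epsilon.
\end{equation}
The same induction, run upward with (B), shows that $\zeta=\lambda(x_n)(T^nz-x_n)$ satisfies $e^{-5}\epsilon\le|\zeta|\le e^{-2}\epsilon$ and $P_n(\zeta)=\lambda(v)(z-v)$. Thus $u_n(\zeta)=\log t$.

\emph{Step 4: the gaps.} Pass to a subsequence of our times along which $x_n\to x\in A$ and $u_n\to u$ locally uniformly on $\A$. Let
$$E=\{\zeta: e^{-5}\epsilon\le|\zeta|\le e^{-2}\epsilon,\ x+\zeta/\lambda(x)\in A\}.$$
By $(*)$ there are $t'<t''$ in $[e^{-4}\epsilon,e^{-3}\epsilon]$ such that $[\log t',\log t'']$ misses $u(E)$. For large $n$, no $z\in A$ satisfies \eqref{z} with $t'\le t\le t''$. Otherwise the corresponding points $\zeta$ would accumulate at a point of $E$ where $u$ takes a value in that interval. So $A$ misses small annuli centered at $v$ whose ratios of radii $(t''/t')^{M_n}$ tend to infinity, and $A$ is not thick at $v$.
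\end{proof}

Theorem~\ref{gen} rests on the next lemma. In an analytic family, the limit defining $\pi_w(\omega)$ is uniform in $\omega$ and locally uniform in $w$. Hence $\pi_w(\omega)$ is holomorphic in $w$ and jointly continuous.

\begin{lemma}\label{fam}
Consider an analytic family over $\Omega\subset X$. Let $Y=X$, or let $Y=\R^m$ and $X=\C^m$. Assume that

(N1) some $A_w$ is infinite, and

(N2) none of the functions $w\mapsto g_{i,w}'(\pi_w(\omega))$ vanishes identically.

\noindent Then the exceptional set meets $Y$ in a set which is nowhere dense in $Y$, and which has measure zero if $\dim Y<\infty$.
\end{lemma}

\begin{proof}
The assertion is local. A holomorphic function on a domain, not identically zero, vanishes on a closed nowhere dense subset of $Y$, of measure zero if $\dim Y<\infty$. We may therefore discard such zero sets and work near the remaining points.

First we arrange that $A_w$ is infinite. Let $p_w$ be the fixed point of $g_{1,w}$. By (N2) we may discard the zeros of $g_{1,w}'(p_w)$. Locally in $w$ there are then a disk $W$, mapped injectively into itself by $g_{1,w}$, and an $n$ with $g_{1,w}^n(A_w)\subset W$. By (N1) there is $\omega$ such that $g_{1,w}^n(\pi_w(\omega))-p_w$ is not identically zero. Off the zeros of this function, $A_w$ contains an infinite orbit of $g_{1,w}$.

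Next we arrange that the critical points move holomorphically. For $w$ near $w_0$, the critical points of $g_{i,w}$ in $A_w$ lie in small disks about those of $g_{i,w_0}$. The power sums $s_k(w)$ of the critical points in one such disk, counted with multiplicity, are holomorphic. Let $h$ be the largest number of distinct critical points in the disk for $w$ near $w_0$. The determinant $\det(s_{j+k}(w))_{j,k=0}^{h-1}$ is nonzero exactly when there are $h$ distinct ones. Off its zeros they cannot split, so locally they are given by holomorphic functions.

Let $c(w)$ be one of these finitely many functions, defined near a point $w_0\in Y$. By Corollary~\ref{fin} and Lemma~\ref{basic}(c), it suffices to treat the set of $w$ for which $c(w)\in A_w$ and $A_w$ is not thick at $c(w)$. The functions
$$\Phi_\omega(w)=\pi_w(\omega)-c(w)$$
have a common bound $B$ on a ball about $w_0$. By (N2), none vanishes identically there. Since $\Sigma$ is compact, there are small vectors $e_1,\dots,e_\ell\in Y$ and a small open ball $\Omega'\subset Y$ about $w_0$ with this property: for each $(\omega,w)\in\Sigma\times\Omega'$, some $\Phi_\omega(w+e_j)$ is nonzero.

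For $j\le\ell$ and $k,l\ge1$, let $Z_{jkl}$ be the set of $w\in\Omega'$ such that, for some $\omega$,
$$\Phi_\omega(w+te_j)=a_kt^k+a_{k+1}t^{k+1}+\cdots\quad(|t|\le1),\qquad |a_k|\ge1/l.$$
These sets are closed in $\Omega'$, and their union is the closed set $Z=\{w:c(w)\in A_w\}$. Call $w\in Z_{jkl}$ \emph{good} if for every small $r>0$ there is $t\in[r,2r]$ with $w-te_j\in Z_{jkl}$. In that case, expand the corresponding $\Phi_\omega$ at $w-te_j$. All its coefficients are bounded by $B$, so for small $r$
$$\frac{r^k}{2l}\le|\pi_w(\omega)-c(w)|\le2B(2r)^k.$$
Hence $A_w$ is thick at $c(w)$.

Every interior point of $Z_{jkl}$ is good. By Baire's theorem, the interiors of the $Z_{jkl}$ together with $\Omega'\setminus Z$ form a dense open subset of $\Omega'$. If $\dim Y<\infty$, then almost every point of $Z_{jkl}$ is good, by the Lebesgue density theorem on lines parallel to $e_j$ and Fubini's theorem.
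\end{proof}

\begin{proof}[Proof of Theorem~\ref{gen}]
Part (b) is immediate from Lemma~\ref{fam}. For (a), fix $(g_1,\dots,g_N)\in\mathcal S_N(U)$. We check (N1) and (N2) for its small perturbations.

The fixed point of $g_2+t$ is a one-to-one function of $t$. For suitable small $t$ it avoids the countable set of points which some iterate of $g_1$ sends to the fixed point of $g_1$. Its orbit under $g_1$ is then infinite, which gives (N1).

Now fix $i$ and $\omega$. Put $x_n=\pi(\omega_{n+1}\omega_{n+2}\dots)$ and $F_n=g_{\omega_1}\circ\dots\circ g_{\omega_n}$. Replace $g_i$ by $g_i+tP$, where $P$ is a polynomial. Differentiating the relations $x_{n-1}=g_{\omega_n}(x_n)$ and using \eqref{contr}, we find
$$\frac{d}{dt}\Big|_{t=0}(g_i+tP)'(\pi_t(\omega))=P'(x_0)+\int P\,d\nu,$$
where
$$\nu=g_i''(x_0)\sum_{n:\,\omega_n=i}F_{n-1}'(x_{n-1})\,\delta_{x_n}.$$
Suppose this derivative vanished for all $P$. Then $(z-x_0)^2\nu$ annihilates all polynomials, so by Lemma~\ref{beur} the measure $\nu$ is concentrated at $x_0$. The choice $P=z-x_0$ now gives $1=0$.

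So the derivative is nonzero for some $P$. The same $P$ works for all nearby $\omega$, and by compactness polynomials of some bounded degree $k$ suffice for all $i$ and $\omega$. Apply Lemma~\ref{fam} to a small ball about the given system, first in $H^\infty(U)^N$ and then in the space of perturbations of degree at most $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{always}]
For $f\in G$ with fixed point $p_f$, let $Y_f$ be the set of $z\in A$ such that $f^n(z)=p_f$ or $f'(f^n(z))=0$ for some $n\ge0$. This set is finite. Indeed, some iterate of $f$ maps $A$ into an invariant neighborhood of $p_f$ in which $f-p_f$ and $f'$ have no zeros other than $p_f$.

Fix $f$. Since $A'$ is infinite, there is $h\in G$ with $p_h\notin Y_f$. Let $B$ be a compact neighborhood of $p_h$ in $A$ which misses $Y_f$. For a large $n$, the set $f^n(B)$ lies in a small punctured neighborhood of $p_f$, and so misses $Y_h$. For all $m$ beyond some $m_0$, the map $\phi_m=h^m\circ f^n$ sends $A$ into $B$, and on $B$ it has no critical point and omits $p_h$. The fixed points of the $\phi_m$ tend to $p_h$ without being equal to it. Hence for some $m$ the fixed point of $\phi_m$ lies outside $Y_{\phi_{m_0}}$. The system $\langle\phi_{m_0},\phi_m\rangle$ then has an infinite attractor set contained in $B$, and it satisfies \eqref{eta}. This attractor set is uniformly perfect by~\cite{St}.

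Now let $I$ be finite, and enlarge $K$ so that it is connected. The set $A$ is not polar, and hence neither is any $g_i(A)$. By the two-constant theorem there is $\theta>0$ such that $\sup_Ku\le\theta\sup_{g_i(A)}u$ for all $i$ and all subharmonic $u\le0$ on $U$. Given $F\in G$, apply this to $u=\frac1n\log|P_n\circ F|-\log\diam K$, where $P_n$ are the Fekete polynomials of $F(g_i(A))$. Letting $n\to\infty$ (see~\cite[Section 5.5]{Ra}), we get
$$\frac{\diam F(A)}{4\diam K}\le\frac{\capa F(K)}{\diam K}\le\left(\frac{\capa F(g_i(A))}{\diam K}\right)^{\theta}.$$
Let $x=\pi(\omega)$ and $R<\min_i\diam g_i(A)$. Take the least $n$ for which $g_{\omega_1}\circ\dots\circ g_{\omega_n}(A)$ has diameter at most $R$. This set contains $x$. The last inequality, with $F=g_{\omega_1}\circ\dots\circ g_{\omega_{n-1}}$, shows that its capacity is at least a constant times $R^{1/\theta}$. This gives the asserted bound for a suitable $\alpha$.

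It follows that $\sum_k1/\log\big(1/\capa(A\cap\overline\tri(x,2^{-k}))\big)=\infty$. By the subadditivity of $1/\log(1/\capa)$ and Wiener's criterion~\cite[Theorems 5.1.4 and 5.4.1]{Ra}, the point $x$ is regular.
\end{proof}

\section{Examples}

\begin{example}
Let $g_n(z)=2^{-n}+\epsilon_nz$ on $\tri(0,2)$, where $n\ge1$ and $0<\epsilon_n\le2^{-n-2}$. Condition \eqref{eta} always fails. The set $A\subset[0,1]$ contains $0$ and every $2^{-n}$, and $D(p_n,2^{-n-2})=\diam g_n(A)\asymp\epsilon_n$. Corollary~\ref{conf} shows that $A$ is uniformly perfect exactly when $\inf2^n\epsilon_n>0$.
\end{example}

\begin{example}\label{touch}
Let $g_1(z)=z^2$ and $g_2(z)=3z/4+1/16$ on $\tri(0,1/2)$. Then $A=[0,1/4]$ is uniformly perfect, although $\{(1,0)\}$ is a trap. The sets $g_1(A)$ and $g_2(A)$ have only one point in common. So the separation in Theorem~\ref{rec}(b) cannot be dropped.
\end{example}

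\begin{example}\label{open}
On $U=\tri(0,4)$ take finitely many maps $z/2+b_j$, $|b_j|\le1$, whose images of $\tri(0,1)$ cover $\overline\tri(0,1)$. Add the map $z^2/8$. The covering property persists under small perturbations, and it implies $A\supset\overline\tri(0,1)$. Hence \eqref{eta} fails on an open subset of $\mathcal S_N(U)$.
\end{example}

\begin{example}
Consider the family $\langle z^2+c_1,\dots,z^2+c_N\rangle$ on $\tri(0,1/2)$, with $N\ge2$ and $|c_i|<1/4$. For distinct positive $c_i$ the attractor set is infinite and lies in $(0,1/2)$. By Theorem~\ref{gen}(b), it is uniformly perfect for almost all $(c_1,\dots,c_N)$ and on an open dense set of them. Compare~\cite[Examples 4.1 and 4.2]{St}, where the parameters are restricted so as to keep $A$ away from $0$.
\end{example}

\begin{example}\label{cubic}
Fix $0<a<1/2$ and $0<\epsilon<\min\{1/2-a,\,a/3,\,1/64\}$. On $\tri(0,2)$ let
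$$g_0(z)=\tfrac12+\epsilon(z-c)^3,\qquad g_1(z)=az,\qquad g_2(z)=az+1-a,$$
where $|c|<2$. The member $c=-1/2$ satisfies \eqref{eta}, so Theorem~\ref{gen}(b) applies. We show that the exceptional set meets $[0,1]$ in a set of dimension at least $\log2/\log(1/a)$, which tends to $1$ as $a\to1/2$.

For $c\in[0,1]$, Remark~\ref{cookie} applies with $J=[0,1]$. The map $c\mapsto\pi_c(\omega)$ takes $J$ into itself with Lipschitz constant at most $3\epsilon/(1-a)<1/2$. So it has a unique fixed point $c(\omega)$, and
\begin{equation}\label{par}
|c(\omega)-c(\omega')|\ge\tfrac23|\pi_c(\omega)-\pi_c(\omega')|,\qquad c=c(\omega).
\end{equation}
By Theorem~\ref{rec}(b), the exceptional parameters in $J$ are exactly those $c(\omega)$ for which $0\omega$ is recurrent under the shift.

Let $n_1=2$ and $n_{k+1}\ge4n_k$. Consider the sequences $\tau=\tau_0\tau_1\ldots=0\omega$ with $\tau_{n_k+j}=\tau_j$ for $0\le j<k$ and $k\ge1$, all remaining symbols of $\omega$ being chosen freely from $\{1,2\}$. These sequences are recurrent. They are not periodic, since their zeros have density zero. Thus at the corresponding parameters no element of $G$ has a superattracting fixed point, and yet $A$ is not uniformly perfect.

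Suppose $\tau_j=0$ with $n_k\le j<n_k+k$, and put $n'=n_{\max\{k-1,1\}}$. Then $\tau_{n'}=0$ but $\tau_{j+n'}\ne0$. So for $c=c(\omega)$, the points $\pi_c(\tau_{j+1}\tau_{j+2}\dots)$ and $c$ lie in different basic intervals of level $n'$. Their distance is at least a positive constant depending only on $n'$. Also
$$|g_0(x)-g_0(y)|\ge\tfrac34\epsilon(x-c)^2|x-y|\qquad(x,y\in\R).$$
Let two of our sequences first differ at an index $n\in[n_k,n_{k+1})$, where $k\ge2$. They have at most $k^2$ zeros after $\tau_0$ and before that index. It follows from \eqref{par} that $|c(\omega)-c(\omega')|\ge\gamma_ka^n$, where $\gamma_k>0$ depends only on $n_1,\dots,n_{k-1}$ and the fixed data. Choose the $n_k$ successively so large that $\gamma_k\ge a^{n_k/k}$. Then
$$|c(\omega)-c(\omega')|\ge a^{n+o(n)}.$$
Choosing the free symbols by tossing a fair coin gives cylinders of length $n$ the mass $2^{-n+o(n)}$. The mass distribution principle now yields the stated dimension bound.
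\end{example}

\end{document}
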